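# Noise-induced order with self-correlated multiplicative noise: the exact strong-coupling boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattice model of Van den Broeck, Parrondo and Toral is studied with Ornstein–Uhlenbeck noise of intensity $\sigma^2$ and correlation time $\tau$, without any Markovian approximation. At large coupling $D$ its behavior is decided by one number $S$, equal to $\sigma^2$ times a lattice Green function. For $S<1$ we prove that the infinite lattice has a single stationary state. In particular, strong coupling forces disorder for every $\sigma$, $\tau>0$ and dimension $d$. For $S>1$ a magnetization $\sqrt{S-1}$ survives for stretched-exponential times. In the mean-field model we count all stationary states on both sides of $S=1$. Order occurs there for every $\tau$, so the maximal correlation time $\tau\approx0.123$ found by approximate methods does not exist.

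## I. Introduction

Fluctuations that act multiplicatively can give a system properties that its deterministic version lacks [1,2]. A striking case is the model of Van den Broeck, Parrondo and Toral [3], where white noise and spatial coupling together order an array of monostable units.

Mangioni, Deza, Toral and Wio [4,5] gave the noise a correlation time $\tau$. They combined a mean-field scheme with the unified colored noise approximation (UCNA) and reached two conclusions. First, a large coupling $D$ destroys order, as their simulations also indicated. Second, order is impossible beyond $\tau\approx0.123$, and the ordered region is bounded unless $\tau$ is very small. For $\tau\ll1$ they also obtained the stability criterion $\sigma^2<1+\tau D$.

Later work extended the Markovian treatment to non-Gaussian noise [6]. Komin and Toral [7] treated time-independent noise with global coupling, numerically and by a truncated expansion, and found order. Additive colored noise has been analyzed in the mean-field limit [8]. We know of no published proof or disproof of either conclusion of Refs. [4,5].

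We prove the first conclusion and disprove the second in the mean-field model. With $\lambda(k)=1-d^{-1}\sum_a\cos k_a$, the relevant parameter is

$$S=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac{\sigma^2}{1+\tau+\tau D\lambda(k)},\tag{1}$$

and $\lambda\equiv1$ in mean field. Under the strong-coupling hypotheses of Sec. II, and outside a window around $S=1$ that closes as a power of $D$, we find the following.

- On $\mathbb Z^d$ with $S<1$, all solutions merge exponentially fast and the stationary state is unique.
- On $\mathbb Z^d$ with $S>1$, the states $\pm\sqrt{S-1}$ last for times $\exp(D^c)$. Thus $S=1$ is the sharp threshold for fast relaxation, and it differs from the mean-field criterion.
- The mean-field model has exactly one stationary state for $S<1$ and exactly three for $S>1$. The second case occurs for every $\tau$.

Several of our tools are borrowed. We subtract the solution of the linear problem [9], add a corrector to a barrier [10], and absorb gradient terms in an exponential weight [11]. Infinite-volume ergodicity has been derived from the linearized equation in another model [12]. The counting of bad boxes comes from the theory of greedy lattice animals [13], and the limit resembles fast stirring [14].

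Section II defines the model. Section III derives the estimates, first in mean field and then on the lattice. Section IV states the results, and Sec. V discusses their limits.

## II. The model

The variables $x_i(t)$, $i\in\mathbb Z^d$, obey

$$\dot x_i=f(x_i)+g(x_i)\eta_i-D(Lx)_i,\qquad g(x)=1+x^2,\quad f(x)=-xg(x)^2.\tag{2}$$

Here $L=-(2d)^{-1}\sum_e\nabla_e$, where $\nabla_ex_i=x_{i+e}-x_i$ and $e$ runs over the $2d$ unit vectors. The $\eta_i$ are independent stationary centered Gaussian processes with covariance $(\sigma^2/2\tau)e^{-|t-t'|/\tau}$.

Solutions are required to grow at most polynomially in $|i|$ on bounded time intervals. A stationary state is an invariant law of $(x,\eta)$ carried by such configurations. The mean-field model is

$$\dot x=f(x)+g(x)\eta+D(m-x),\qquad m=F(m),\tag{3}$$

where $F(m)$ is the stationary mean of $x$ at given $m$.

**Hypotheses.** Fix any $K\ge1$ and assume

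$$\sigma\ge1/K,\qquad 1/(KD)\le\tau\le K,\qquad S\le K.\tag{4}$$

Write $\langle\cdot\rangle$ for the average over $k$. Since $\langle\lambda\rangle=1$, Jensen's inequality gives $\sigma^2\le C\tau D$. Hence $E\eta^2\le CD$.

On the lattice we also fix $\kappa\in(0,1/10]$ and assume

$$\varepsilon^2:=\Big\langle\frac{A}{1+D\lambda}\Big\rangle\le D^{-2\kappa},\qquad A(k):=\frac{\sigma^2}{1+\tau+\tau D\lambda(k)}.\tag{5}$$

For $d\ge3$ this follows from (4) with $\kappa=1/10$, because $\varepsilon^2\le\sigma^2\langle(D\lambda)^{-1/4}(\tau D\lambda)^{-1}\rangle\le CD^{-1/4}$. For $d=1,2$ we have $\varepsilon^2\le C\sigma^2D^{-d/2}\ln D$. So (5) holds whenever $\sigma^2\le D^{d/2-3\kappa}$, and in particular for bounded $\sigma$.

We put $\rho=D^{\kappa/100}$, so that $\varepsilon\le\rho^{-100}$ and $D\ge\rho^{1000}$. The constants $C,c$ depend only on $d,K,\kappa$, and $D$ is always large in terms of these.

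**Comparison.** Let $\mathcal L=\partial_t+DL$. The difference $w=x-y$ of two solutions obeys $\mathcal Lw=Vw$, with

$$V=\frac{f(x)-f(y)}{x-y}+(x+y)\eta\le-1-\frac{x^4+y^4}{2}+(x+y)\eta\le2|\eta|^{4/3}.\tag{6}$$

Let $X$ be a simple random walk of jump rate $D$, run backward from $X_t=i$. Then

$$w_i(t)=E_X\Big[e^{\int_{t_0}^tV(r,X_r)dr}\,w_{X_{t_0}}(t_0)\Big].\tag{7}$$

To justify this, stop the walk when it leaves a large cube. The boundary term vanishes in the limit, since $\eta_j=O(\sqrt{\ln|j|})$ almost surely and the number of jumps has Poisson tails. If $y$ is a supersolution, (7) holds with $\le$. This yields comparison, uniqueness, and existence as a limit from finite cubes.

**Lemma 1.** *Let $H\ge1$, $R\ge D$, $o\in\mathbb Z^d$ and $\omega_j=1+|j-o|/R$. If $|\eta_j|\le H^3\omega_j$ for all $j$ on $[t_0,t]$, every solution satisfies*

$$|x_j(t)|\le(t-t_0)^{-1/4}+2H\omega_j.$$

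*The first term can be dropped if $|x_j(t_0)|\le2H$ for all $j$.*

*Proof.* Call the right side $\bar x$. Then $|\eta|\le\bar x^3/8$, so $f(\bar x)+g(\bar x)\eta\le-\frac78\bar x^5$. Also $\mathcal L\bar x\ge-\frac14\bar x^5-2H\ge-\frac12\bar x^5$. Thus $\bar x$ is a supersolution, with or without its first term. Apply (7) from time $t_0+h$ and let $h\to0$. The lower bound is symmetric. ∎

The same barrier works for (3), with $2H\omega_j$ replaced by $2H+|m|$.

**Gaussian bounds.** Along any fixed path $X$ of duration $t$, the process $\eta_{X_r}(r)$ has a covariance operator of norm at most $\sigma^2$ and trace $\sigma^2t/2\tau$. Diagonalizing it gives

$$E\exp\Big(\frac1{4\sigma^2}\int\eta_{X_r}(r)^2dr\Big)\le e^{t/4\tau}.\tag{8}$$

We also use two forms of Nelson's hypercontractivity theorem [15], both independent of dimension. A Gaussian polynomial of degree at most two satisfies $\|Z\|_p\le p\|Z\|_2$ for $p\ge2$. The transition operator of $\eta$ over a time at least $\tau$ is a contraction from $L^2$ to $L^4$.

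## III. The estimates

### A. A simpler case: the mean-field model

Put $\ell=\ln D$, $\Delta=\ell^3D^{-1/2}$ and $B(m)=m(1+m^2)(S-1-m^2)$.

**Proposition 1.** *Under (4), all roots of $m=F(m)$ lie in an interval $[-M,M]$ with $M=M(K)\ge\sqrt K+1$. Uniformly on this interval,*

$$D\,[F'(m)-1]=B'(m)+O(\Delta).\tag{9}$$

*Proof.* We have $2E|\eta|^{4/3}\le CD^{2/3}<D$. By (6) and the ergodic theorem, Eq. (3) therefore has a unique stationary solution for each $m$. Its moments are finite by Lemma 1.

*The roots are bounded.* At a root, stationarity of $x^2$ gives

$$E[x^2g^2]+DE(x-m)^2=E[(xg(x)-mg(m))\eta].$$

The right side is at most $DE(x-m)^2+D^{-1}E[(1+x^2+m^2)^2\eta^2]$. Hölder's inequality then gives $\|x\|_6^6\le C(1+\|x\|_6^4)$, so $|m|\le M$.

*The response.* From now on $|m|\le M$. Let

$$G(r)=\exp\int_r^0(W-D),\qquad W=f'(x)+2x\eta\le2|\eta|^{4/3}.$$

The bound (6) dominates the difference quotients. Therefore $\partial_mx(0)=\sum_{n\ge0}Q_n$ with $Q_n=D\int_{-n-1}^{-n}G$. Likewise, the derivative of $x(0)$ under a shift of $\eta$ by a function $h$ is $\partial_hx(0)=\int G\,g(x)h$.

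*Large noise values.* Let $Y_0=\sup_{[-2,0]}|\eta|$. For $n\ge1$ let $Y_n$ be the root mean square of $\eta$ on $[-n-1,0]$. The Gaussian maximal inequality for $n=0$, and (8) for $n\ge1$, give

$$P(Y_n\ge\ell\sqrt D)\le e^{-c\ell^2(n+1)}.$$

Set $\phi_n=\min\{1,(Y_n-\ell\sqrt D)_+\}$. Let $h$ equal 1 on $[-n-1,-n]$ and fall linearly to zero within unit distance. Since $g\ge1$, we have $Q_n\le D\,\partial_hx(0)$. Gaussian integration by parts along $h$ gives

$$E[\phi_nQ_n]\le D\,E\big[x(0)\,(\phi_nI_h-\partial_h\phi_n)\big].$$

Here $I_h$ is a centered Gaussian variable of variance $\sigma^{-2}\int(h^2+\tau^2\dot h^2)\le C$. Both $\phi_n$ and $|\partial_h\phi_n|$ are at most the indicator of $\{Y_n\ge\ell\sqrt D\}$. Since $\|x\|_4\le CD$, we get $\sum_nE[\phi_nQ_n]\le D^{-2}$.

For $n\ge1$, on the event $\phi_n<1$ we have $\int_{-n-1}^02|\eta|^{4/3}\le Dn/2$, so $Q_n\le De^{-Dn/2}$. Thus $F'(m)=E[(1-\phi_0)Q_0]+O(D^{-2})$.

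*The main term.* Suppose $Y_0\le2\ell\sqrt D$. Taking $y=m$ in (6),

$$\partial_t(x-m)=(V-D)(x-m)+f(m)+g(m)\eta,\qquad V\le D/2.$$

Lemma 1 gives $|x(-3/2)|\le D$. Hence $|x-m|\le C\ell/\sqrt D$ on $[-5/4,0]$.

Put $\zeta(t)=\int_{-2}^te^{-D(t-r)}\eta(r)dr$. On the same interval $(\partial_t+D)(x-m-g(m)\zeta)=O(\ell^2)$. On $[-1,0]$ we therefore have

$$x=m+g(m)\zeta+O(\ell^2/D),\qquad W=2m\eta+f'(m)+2g(m)\zeta\eta+O(\Delta).$$

The first term of $W$ is $O(\ell\sqrt D)$ and the others are $O(\ell^2)$. Expanding $\exp\int W$ to second order,

$$Q_0=1+D\int_0^1e^{-Dr}\Big\{\int_{-r}^0\big[2m\eta+f'(m)+2g(m)\zeta\eta\big]+2m^2\Big(\int_{-r}^0\eta\Big)^2\Big\}dr+O(\Delta/D).$$

The explicit terms are Gaussian polynomials, so the cutoff $1-\phi_0$ can be removed from their mean at a cost $O(D^{-2})$. Let $S'=\sigma^2/(1+\tau D)=S+O(1/D)$. Up to exponentially small errors,

$$E[\zeta\eta]=\frac{S'}2,\qquad D\int_0^1e^{-Dr}E\Big(\int_{-r}^0\eta\Big)^2dr=\frac{S'}D.$$

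Hence $D[F'(m)-1]=f'(m)+S(1+3m^2)+O(\Delta)$, which is (9). ∎

### B. The lattice

Assume (4) and (5). Write $\Gamma(h)=(D/2d)\sum_e(\nabla_eh)^2$, and note that $\Gamma^{1/2}$ is a seminorm. The variable $u=\arctan x$ feels additive noise:

$$\dot u=\eta-xg(x)+\frac D{2d}\sum_eN(x,\nabla_eu),\qquad N(x,\delta)=\frac{\tan(\arctan x+\delta)-x}{g(x)}.\tag{10}$$

The function $N$ increases with $\delta$ as long as $|\arctan x+\delta|<\pi/2$. If $(1+|x|)|\delta|\le1/4$, this condition holds and

$$N=\frac{\tan\delta}{1-x\tan\delta}=\delta+x\delta^2+O(g(x)|\delta|^3).\tag{11}$$

The term $x\delta^2$ is the origin of $S$.

#### 1. Good boxes

A box is the product of a time interval $I$, with $|I|\ge1$, and a cube of center $o$ and side $R\ge D$. Call it *good* if both of the following hold.

1. $|\eta_j(t)|\le\rho\sqrt D\,(1+|j-o|/R)$ for all $t\in I$ and all $j\in\mathbb Z^d$.
2. There exist functions $\zeta,\chi$, continuously differentiable in time, that satisfy on the box

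$$(\mathcal L+1)\zeta=\eta,\qquad(\mathcal L+1)\chi=\Gamma(\zeta)-S,\tag{12}$$

$$\Gamma(\zeta)\le\rho^2,\qquad|\zeta|,\ |\chi|,\ \Gamma(\chi)^{1/2}\le\rho^{-50}.\tag{13}$$

This event depends only on the noise during $I$. It is measurable, being a projection of a Borel set. By Lemma 1, every solution satisfies $|x|\le D^{1/5}$ in a good box once a unit of time has elapsed.

**Lemma 2.** *A box is bad with probability at most $C|I|R^de^{-2\sqrt\rho}$.*

*Proof.* Take the stationary solutions of (12) on all of space and time. The spatial spectral density of $\zeta$ is $A/[2(1+D\lambda)]$. Therefore

$$E\zeta^2=\varepsilon^2/2,\qquad E\Gamma(\zeta)=S-\varepsilon^2,\qquad E\chi=-\varepsilon^2.$$

By Wick's formula and the Cauchy–Schwarz inequality, the spatial spectral density of $\Gamma(\zeta)$ is at most $2\langle A(k')A(k-k')\rangle_{k'}$. By Minkowski's inequality, that of $\chi$ is at most the same quantity divided by $(1+D\lambda(k))^2$. Thus

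$$\operatorname{Var}\chi+E\Gamma(\chi)\le4\Big\langle\frac{A(k')A(k'')}{1+D\lambda(k'+k'')}\Big\rangle_{k',k''}\le4S\varepsilon^2.$$

For the last step, $A$ and $(1+D\lambda)^{-1}$ are Fourier transforms of nonnegative resolvent kernels. The average over $k''$ is therefore largest at $k'=0$, where it equals $\varepsilon^2$.

Each of $\eta,\zeta,\chi,\nabla_e\zeta,\nabla_e\chi$ thus has an $L^2$ norm at most $C/\rho$ times its allowed bound. Each is a Gaussian polynomial of degree at most two, with time increments of $L^2$ norm at most $D^C|t-t'|^{1/2}$.

Take $p=\sqrt\rho$. Use a time grid with $D^{C'}$ points per unit time, and Kolmogorov's chaining bound between them. Since $D^{C'/p}\le2$, the supremum over a unit time has $L^p$ norm at most $Cp/\rho$ times the allowed bound. That bound fails with probability at most $(Cp/\rho)^p\le e^{-2\sqrt\rho}$. Now sum over sites and times. In condition 1 the extra factor $(1+|j-o|/R)^{-p}$ makes the sum converge. ∎

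#### 2. The effective equation

In the variable $u$, the equation $\dot m=B(m)$ has drift $b(u)=-\tan u\,(\sec^2u-S)$. Let $U_0=\arctan\sqrt K$. Define $\tilde b=\max(b,-1)$ on $[-U_0,\pi/2)$ and $\tilde b=-1$ beyond.

The function $\tilde b$ has a Lipschitz constant $\Lambda=\Lambda(K)\ge1$. Its flow $\Phi_t$ preserves $[-U_0,2]$.

**Lemma 3.** *Suppose $[t_0,t_0+1]\times\{|j-i|\le D+2\}$ lies in a good box and $|x|\le D^{1/5}$ there. Suppose $u_j(t_0)\le U$ at these sites, with $U\in[-U_0,2]$. Then*

$$u_i(t_0+t)\le\Phi_t(U)+C\rho^{-6},\qquad0\le t\le1.$$

*The same statement holds for $-u$.*

*Proof.* Take $t_0=0$ and $i=0$. Choose a smooth function $T(v)$ equal to $\tan v$ for $|v|\le\arctan2\rho^2$, with $|T|\le C\rho^2$ and $|T'|+|T''|\le C\rho^6$. Define

$$\psi=e^{2\Lambda t}\big(\rho^{-6}+\rho^{-20}|j|^2/D\big),\qquad v=\Phi_t(U)+\psi,\qquad\bar u=v+\zeta+T(v)\chi.$$

Then $|\bar u-v|\le C\rho^{-48}$. So $u<\bar u$ at $t=0$ and wherever $\psi\ge4$, which includes $|j|\ge D$.

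Suppose $u$ touches $\bar u$, and consider a point of first contact. There $\psi<4$, so $\Gamma(v)\le C\rho^{-20}$ and $|\mathcal Lv|\le C$. The product rule, (12) and (13) give

$$\Gamma(\bar u)=\Gamma(\zeta)+O(\rho^{-9}),\qquad\mathcal L\bar u=\mathcal Lv+\eta+T(v)[\Gamma(\zeta)-S]+O(\rho^{-44}).$$

At the contact, $\partial_t\bar u\le\dot u$ and $\nabla_eu\le\nabla_e\bar u$. Also $|\nabla_e\bar u|\le C\rho/\sqrt D$. We may therefore replace $\nabla_eu$ by $\nabla_e\bar u$ in (10) and apply (11). The cubic remainder contributes $O(\rho^3D^{-1/10})$. The noise cancels, leaving

$$\mathcal Lv\le-xg(x)+x\Gamma(\zeta)-T(v)[\Gamma(\zeta)-S]+C(1+|x|)\rho^{-9}.\tag{14}$$

Since $u=\bar u\ge-U_0$, there are two cases.

- If $|x|\le\rho^2$, then $T(v)=x+O(\rho^{-44})$. The right side of (14) is $b(u)+O(\rho^{-7})$.
- If $x>\rho^2$, the right side is at most $-x^3+C\rho^2x\le-1$.

In both cases

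$$\mathcal Lv\le\tilde b(u)+C\rho^{-7}\le\tilde b(\Phi_t(U))+\Lambda\psi+C\rho^{-7}.$$

But $\mathcal Lv=\tilde b(\Phi_t(U))+2\Lambda\psi-e^{2\Lambda t}\rho^{-20}$, and $\psi\ge\rho^{-6}$. This is a contradiction, so $u<\bar u$ throughout. For $-u$, change the signs of $x$, $\eta$ and $\zeta$. ∎

For the rest of this section assume $S\le1-\rho^{-1/2}$. Then $\tilde b(U)\le-\rho^{-1/2}U/2$ on $[0,2]$.

Consider a good box with interval $[t-2\rho,t]$ and side $5R$, where $R=\lceil D^{30}\rceil$. Iterate Lemma 3 for $\lfloor\rho\rfloor-1$ steps, starting from $U=2$. The initial value decays as $e^{-c\sqrt\rho}$ and the errors sum to $O(\rho^{-11/2})$. Hence every solution satisfies

$$|x|\le\rho^{-5}\quad\text{during }[t-\rho,t],\text{ in the concentric cube of side }4R.\tag{15}$$

#### 3. Contraction

**Lemma 4.** *Let $x,y$ be two solutions, with $V$ as in (6). In the box above, let $X_t$ lie in the concentric cube of side $R$. Then*

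$$E_X\Big[e^{\int_{t-\rho}^tV};\ X\text{ makes at most }R\text{ jumps in }[t-\rho,t]\Big]\le2e^{-\alpha\rho},\qquad\alpha=1-S-C/\rho.$$

*Proof.* We work in the region (15). Put $z=\arctan x-\zeta$, $\tilde z=\arctan y-\zeta$ and $Z=\Gamma(z)+\Gamma(\tilde z)$. Define

$$\Theta=\tfrac12\ln g(x)+\tfrac12\ln g(y)+\chi-\rho^4(z^2+\tilde z^2),$$

so that $|\Theta|\le C\rho^{-6}$. Since $(\frac12\ln g)''\le1$,

$$\mathcal L\,\tfrac12\ln g(x)\ge x\eta-x^2g(x)-\tfrac12\Gamma(x).$$

Next, $\Gamma(x)\le(1+C\rho^{-10})\Gamma(u)$ and $\Gamma(u)\le\Gamma(\zeta)+2\rho\Gamma(z)^{1/2}+\Gamma(z)$. Young's inequality gives

$$\Gamma(x)\le\Gamma(\zeta)+2/\rho+2\rho^3\Gamma(z).$$

Equations (10)–(12) give $|\mathcal Lz|\le C\rho^{-5}(1+\Gamma(u))$. Therefore

$$-\mathcal L(z^2)=\Gamma(z)-2z\mathcal Lz\ge\Gamma(z)-C\rho^{-10}(\rho^2+\Gamma(z)).$$

The same bounds hold for $y$. When they are added, the term $-\Gamma(\zeta)$ cancels against $\mathcal L\chi$. We obtain

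$$\mathcal L\Theta\ge(x+y)\eta-S-C/\rho+\tfrac12\rho^4Z,\qquad\Gamma(\Theta)\le C\rho^{-2}(1+Z).$$

Since $e^\delta-1\le\delta+\delta^2$ for $|\delta|\le1$, these bounds and (6) yield

$$\mathcal Le^\Theta\ge[\mathcal L\Theta-\Gamma(\Theta)]\,e^\Theta\ge(V+\alpha)e^\Theta.$$

Thus $\exp[\Theta(r,X_r)+\int_r^t(V+\alpha)]$ is a supermartingale along the backward walk while the walk stays in the region. A walk with at most $R$ jumps stays there, and the bound on $\Theta$ completes the proof. ∎

#### 4. Bad boxes

On the infinite lattice bad boxes certainly occur, and differences can grow rapidly inside them. We show that they are too sparse to matter.

**Proposition 2.** *Let $S\le1-\rho^{-1/2}$. There is $\gamma>0$, depending on the parameters, with the following property. For all large $t$, outside an event of probability $e^{-\gamma t}$, every pair of solutions on $[0,t]$ satisfies*

$$|x_0(t)-y_0(t)|\le e^{-(1-S)t/2}.$$

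*Proof.* Write $t_k=t_0+k\rho$, with $t_n=t$ and $\rho\le t_0<2\rho$. Let $J$ be the number of jumps of $X$ in $[t_0,t]$. Lemma 1 on $[t_0-1,t_0]$ and (7) give

$$|w_0(t)|\le6H\,E_X\big[(1+J)e^{\int_{t_0}^tV}\big].\tag{16}$$

The random variable $H$ depends only on the noise. It has finite moments, and its law does not depend on $t$.

*Irregular walks.* Call $X$ regular if $J\le D^5t$ and $\int\eta_{X_r}^2\le D^6t$. By (8) and the Poisson tail, $X$ is irregular with joint probability at most $2e^{-D^4t}$.

Also $4|\eta|^{4/3}\le\eta^2/4\sigma^2+C\sigma^4$, so (8) gives $EE_X\exp\int4|\eta_{X_r}|^{4/3}\le e^{D^3t}$. Now use (6) with the inequalities of Hölder and Markov. Outside an event of probability $e^{-t}$, irregular walks contribute at most $e^{-2t}$ to the average in (16).

*Counting bad boxes.* Tile $\mathbb Z^d$ with cells of side $R$. To a cell and an index $k$ attach the box with interval $[t_k-2\rho,t_k]$ and the concentric cube of side $5R$. By Lemma 2 it is bad with probability at most $e^{-\sqrt\rho}$.

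Take $\nu$ boxes with distinct indices that are congruent modulo 3. Their intervals are separated by at least $\rho\ge\tau$. Let $F_1,\dots,F_\nu$ be the indicators that they are bad, in time order. Define $G_\nu=F_\nu$ and $G_l=F_l\,E[G_{l+1}\mid\eta\text{ up to the end of interval }l]$.

The Markov property and hypercontractivity give $\|G_l\|_2\le\|F_l\|_4\|G_{l+1}\|_2$. So all $\nu$ boxes are bad with probability at most $e^{-\nu\sqrt\rho/4}$.

Along a regular walk, the integer labels of the cells containing $X_{t_k}$ move a total $\ell^1$ distance at most $dn+J/R\le(d+1)n$. Put $\nu=\lceil D^{-24}n/3\rceil$. A choice of $\nu$ boxes along some regular walk is specified by $\nu$ increments in $\mathbb Z^{d+1}$ of total length at most $(d+2)n$. There are at most $(Cn/\nu)^{(d+1)\nu}\le D^{C\nu}$ such choices.

Hence, outside an event of probability $D^{C\nu}e^{-\nu\sqrt\rho/4}\le e^{-\nu}$, every regular walk has at most $D^{-24}n$ bad boxes.

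*Regular walks.* Call the step $[t_{k-1},t_k]$ rough if the box attached to $X_{t_k}$ is bad, or if the step contains more than $R$ jumps. A regular walk then has at most $\beta n$ rough steps, with $\beta=D^{-23}$. By (6) and Hölder's inequality, their total contribution to $\int V$ is at most

$$2(\beta t)^{1/3}(D^6t)^{2/3}\le t/D.$$

Sum over the at most $2^n$ possible sets of rough steps. Apply Lemma 4 and the Markov property of $X$ to the other steps. For large $t$, regular walks contribute at most

$$(1+D^5t)\,e^{t/D}\,4^n\,e^{-\alpha\rho(1-\beta)n}\le e^{-(1-S-C/\rho)t}.$$

Finally, $H\le e^{t/\rho}$ outside an event of exponentially small probability, and $1-S\ge\rho^{-1/2}\gg1/\rho$. None of the excluded events depends on the two solutions. ∎

## IV. The results

### A. Phase diagram

**Theorem 1 (mean field).** *Assume (4), with $D$ large, and let $\Delta=D^{-1/2}\ln^3D$.*

*(a) If $S\le1-C\Delta$, the only solution of $m=F(m)$ is $m=0$.*

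*(b) If $S\ge1+C\Delta$, there are exactly three solutions, $0$ and $\pm m_*$, and $m_*^2=S-1+O(\Delta)$.*

*Proof.* The function $F$ is odd. Integrating (9) gives

$$D\,\frac{F(m)-m}{m}=(1+m^2)(S-1-m^2)+O(\Delta),\qquad0<m\le M.$$

In case (a) this is negative. In case (b) it changes sign, and every zero has $m^2=S-1+O(\Delta)$. On that interval, (9) gives $D(F'-1)=-2S(S-1)+O(\Delta)<0$ if $C$ is large enough. The positive zero is therefore unique. ∎

**Theorem 2 (disorder on the lattice).** *Assume (4) and (5), with $D$ large and $S\le1-\rho^{-1/2}$. Then Eq. (2) has exactly one stationary state. It attracts every initial condition and has $Ex_i=0$. Moreover, for each $t\ge2\rho$ and each $i$, with probability at least $1-e^{-\sqrt\rho}$ all solutions satisfy $|x_i(t)|\le\rho^{-5}$.*

*Proof.* Start a solution from zero at time $-n$. By Proposition 2 and the Borel–Cantelli lemma, it converges almost surely at each site as $n\to\infty$. By Lemma 1 the limit is a solution with finite moments. It is stationary and odd in $\eta$, so its mean is zero.

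Proposition 2 shows that every other solution driven by the same noise approaches it. This gives uniqueness and attraction. The last claim is (15) together with Lemma 2. ∎

These theorems have the following consequences.

**1. Strong coupling always disorders.** For fixed $\sigma$ and $\tau>0$, we have $S\to0$ as $D\to\infty$. The stationary state is then unique for all large $D$, in mean field and in every dimension. This proves the main claim of Refs. [4,5] for the original equations.

**2. The upper critical coupling.** Fix $\sigma>1$ and $0<\delta<1/2$. Define $c_d$ by

$$\sigma^2\Big\langle\frac1{1+c_d\lambda}\Big\rangle=1.\tag{17}$$

For small $\tau$, the stationary state is unique at every $D\ge(1+\delta)c_d/\tau$. For $\delta c_d\le\tau D\le(1-\delta)c_d$, the mean-field model is ordered and the lattice has the long-lived order of Theorem 3 below. At $D=0$ the mean-field state is unique, since (10) is then a contraction. The mean-field transition is therefore reentrant in $D$.

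In mean field, (17) gives $\sigma^2-1$, which confirms the criterion of Refs. [4,5]. On every lattice, strict convexity gives $c_d>\sigma^2-1$. For example,

$$c_1=\frac{\sigma^4-1}2,\qquad\frac{2\sigma^2}{\pi(1+c_2)}\,\mathbf K\Big(\frac{c_2}{1+c_2}\Big)=1,$$

where $\mathbf K$ is the complete elliptic integral as a function of its modulus. For large $\sigma$ one has $c_2\sim\sigma^2\ln\sigma^2/\pi$. The direction of this correction agrees with the simulations of Refs. [4,5], where order outlasted the mean-field prediction.

**3. There is no maximal correlation time.** Fix any $\tau>0$ and take $\sigma^2=2(1+\tau+\tau D)$ in mean field. Then $S=2$, and Theorem 1 gives $m_*\to1$ as $D\to\infty$. The ordered region is thus nonempty and unbounded for every $\tau$, contrary to the second conclusion of Refs. [4,5].

At fixed $\tau$, the strong-coupling boundary is $\sigma^2\sim\tau D$. In terms of the noise variance this reads $\sigma^2/2\tau\sim D/2$, matching the large-coupling estimate of Ref. [7] for time-independent noise. On lattices with $d\ge3$, the line $S=1$ is asymptotically $\sigma^2\langle1/\lambda\rangle=\tau D$.

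### B. Order parameter

Theorem 1 gives the mean-field order parameter. On the lattice the same formula holds, with the lattice value of $S$, over very long times.

**Theorem 3 (long-lived order on the lattice).** *Assume (4) and (5), with $D$ large and $S\ge1+\rho^{-1/2}$. Start from $x_j(0)=\sqrt{S-1}$ at every site, and let $t_*=\lfloor e^{\sqrt\rho/(d+2)}\rfloor$. With probability at least $1-e^{-\sqrt\rho}$,*

$$\big|x_i(t)-\sqrt{S-1}\big|\le\rho^{-5}\qquad\text{for all }|i|\le t_*\text{ and }0\le t\le t_*.$$

*The mirror statement holds for $-\sqrt{S-1}$.*

*Proof.* By Lemma 2, the box with interval $[0,t_*]$ and side $10Dt_*$ is good with the stated probability. Lemma 1 gives $|x|\le D^{1/5}$ in it from time zero.

Let $u_*=\arctan\sqrt{S-1}$. Then $b(\pm u_*)=0$ and $b'(\pm u_*)=-2S(S-1)$. Within distance $\rho^{-5}$ of $\pm u_*$, the map $\Phi_1$ therefore contracts by a factor at most $e^{-\rho^{-1/2}}$.

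Apply Lemma 3 repeatedly to $u$ and to $-u$. Each unit of time shrinks the cube by at most $D+2$ on each side and adds an error $C\rho^{-6}$. By the contraction, the accumulated error stays below $C\rho^{-11/2}$. Returning to $x=\tan u$ proves the claim. ∎

Since $\sqrt{S-1}\ge\rho^{-1/4}\gg\rho^{-5}$, the two states are clearly separated. The time needed to lose the magnetization thus changes from at most a small power of $D$ to at least $\exp(D^c)$, within the window $|S-1|\le\rho^{-1/2}$. For $d\ge3$ the theorem applies at every fixed $\tau$.

## V. Conclusions

At strong coupling, the correlation time acts by replacing $\sigma^2$ with $S$ in the white-noise equation $\dot m=f(m)+\frac12\sigma^2g(m)g'(m)$ of Ref. [3]. Coupling shortens the time over which a site responds to its own noise. Once that time is less than $\tau$, the noise-induced drift weakens, and this is why large $D$ disorders the system. The loss can be made up by raising $\sigma$, which is why no value of $\tau$ excludes order in the mean-field model.

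Three limitations remain.

- For $S>1$ we have proved distinct stationary states only in mean field. On $\mathbb Z^d$ we have proved long-lived order. Permanent order for $d\ge2$ is not proved here, and we do not expect it for $d=1$.
- For $d\le2$, hypothesis (5) excludes the part of the line $S=1$ with $\tau$ fixed and $\sigma\to\infty$.
- The required size of $D$ is not optimized. Our theorems do not describe the moderate couplings plotted in Ref. [5], or the reentrance at very large $S$.
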